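\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Dq}{D_{\approx}}
\newcommand{\chop}{\mathbin{\ast\ast}}
\newcommand{\sglt}[1]{\langle #1\rangle}
\newcommand{\later}[1]{\bullet :: #1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\rseq}{\mathsf{seq}}
\newcommand{\rit}{\mathsf{it}}
\newcommand{\rlim}{\mathsf{lim}}

\title{Sequencing, Iteration and Limits for Traces Modulo Delay:\\
Separating the Partiality Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A computation that may not terminate can be represented constructively by a
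possibly infinite trace. Forgetting the number of steps gives the quotiented
delay functor. Under countable choice, this functor is a monad, supports
iteration and yields free pointed $\omega$-cpos. We determine which of these
facts survive without choice. The quotient, the free Elgot algebra monad, its
closure under iteration and the free pointed $\omega$-cpo monad form a chain
of four functors. We prove that each of the eight patterns of proper and
improper inclusions occurs in the sheaves on some compact metric space. In
particular, the quotient may have no monad structure at all, it may be a monad
in which the equation of a loop has no solution, and it may be an Elgot monad
without being $\omega$-complete. Hence Goncharov's monad $K$ need not be an
Elgot monad, and the partiality monad of Altenkirch, Danielsson and Kraus need
not be the initial one. In one of our models, no monad of partial elements is
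an initial Elgot monad. The separations carry over to univalent type theory
and are compatible with Markov's principle.
\end{abstract}

\section{Introduction}

A constructive semantics of a programming language cannot begin by asking
whether a run terminates. Nakata and Uustalu~\cite{NU} show that it need not
ask. Building on Capretta's delay monad~\cite{Cap}, they describe a run by a
possibly infinite trace. They sequence runs with a \emph{chop} operation,
which walks along the first trace and starts the second one if and when it
reaches an end. Loops are handled by chopping repeatedly.

Traces count steps, so an extensional semantics has to identify traces that
differ only in their delay. Here a difficulty appears. To chop equivalence
classes of traces, one apparently has to choose representatives, possibly
infinitely many. Chapman, Uustalu and Veltri~\cite{CUV} made the quotient
$\Dq$ a monad by assuming countable choice. To avoid this assumption,
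Altenkirch, Danielsson and Kraus~\cite{ADK} replaced $\Dq$ with the monad $P$
of free pointed $\omega$-cpos. Goncharov~\cite{Gon} proposed a more economical
monad $K$, obtained by freely adding the results of unbounded searches. He
proved that $K$ interprets loops, that is, that it is an Elgot monad, but
again under a form of countable choice. Under countable choice all these
constructions agree. This leaves open whether $K$ is always an Elgot monad,
whether $K$ and $P$ can differ, and whether the weak choice principle that
makes $\Dq$ a monad~\cite{EK} already suffices for everything else.

In this paper, we answer these questions. Write $E$ for the closure of $K$
under iteration. In every topos with natural numbers there are inclusions
$\Dq\subseteq K\subseteq E\subseteq P$. We construct three compact metric
spaces whose sheaves behave as follows:
\[
\begin{array}{l@{\qquad}l}
X_\rseq: & \Dq\subsetneq K=E=P,\\
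X_\rit:  & \Dq=K\subsetneq E=P,\\
X_\rlim: & \Dq=K=E\subsetneq P.
\end{array}
\]
Disjoint unions then realize every pattern. Different definitions of the
operations would not help. Over $X_\rseq$ the functor $\Dq$ has no monad
structure whatsoever, and over $X_\rit$ there is a loop whose unfolding
equation has no solution in $K$. One might hope that $E$, at least, is always
the initial Elgot monad. We refute this too.

Weakly bisimilar traces can be chopped
in either order with the same result. This lets us identify $K$ with a monad
of partial elements, without choosing traces and without deciding termination.
Our counterexamples use
computations that have traces locally but not globally. We obtain them from a
spiral winding onto a circle. The computation terminates on the spiral and
diverges on the circle, and every turn makes its trace one step longer. The
three spaces are three ways of linking copies of this figure.

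Section~\ref{sec:traces} introduces the four functors, and
Section~\ref{sec:standard} proves the universal properties of $K$ and $P$.
These two sections are written in intuitionistic higher-order logic with
natural numbers, so they hold in every topos with a natural numbers object.
From then on we reason classically about sheaves.
Section~\ref{sec:sheaves} develops the tools, Section~\ref{sec:examples}
presents the spaces and Section~\ref{sec:initial} treats initiality. Earlier
work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl}
concludes.

\section{Traces and partial elements}\label{sec:traces}

\subsection{Traces}

Intermediate states play no role for us, so we leave them anonymous. The set
$DA$ of traces with results in $A$ is given by the coinductive rules
\[
\infer={\sglt{a}\in DA}{a\in A}
\qquad
\infer={\later{\tau}\in DA}{\tau\in DA}
\]
We write $\tau\dn_n a$ if $\tau$ consists of $n$ delays followed by
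$\sglt a$. We write $\tau\dn a$ if this holds for some $n$, and $\tau\dn$ if
it holds for some $n$ and $a$. Concretely, $DA$ is the set of sequences
$\N\to A+1$ with at most one entry in $A$. Two traces are therefore equal when
they satisfy the same statements $\dn_n a$.

For $k:A\to DB$, the chop $\tau\chop k$ is defined corecursively by
\[
\sglt a\chop k=k\,a,
\qquad
(\later\tau)\chop k=\later{(\tau\chop k)}.
\]
It is the bind operation of the monad $D$. We have $(\tau\chop k)\dn_n b$ iff
$\tau\dn_i a$ and $(k\,a)\dn_j b$ for some $a$ and some $i+j=n$. Any $\tau$
can be viewed as a trace with results in $\{a\mid\tau\dn a\}$. So the
continuation $k$ may be defined, and reasoned about, \emph{under the
hypothesis that $\tau$ terminates}. We use this throughout.

Traces are weakly bisimilar, $\tau\approx\tau'$, if
$\tau\dn a\Leftrightarrow\tau'\dn a$ for all $a$. We put
$\Dq A=DA/{\approx}$.

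\subsection{Partial elements}

Let $\Omega$ be the set of propositions. A partial element of $A$ is a subset
$u\subseteq A$ with at most one element, and $u\dn$ is the proposition that
$u$ is inhabited. The sets $LA$ of partial elements form a monad, with
$\eta\,a=\{a\}$ and $k^*u=\bigcup_{a\in u}k\,a$. Each $\cS\subseteq\Omega$
determines a subfunctor
\[
L_\cS A=\{u\in LA\mid u\dn\in\cS\}.
\]
Let $\Sigma=\{\tau\dn\mid\tau\in D1\}$ be the set of \emph{semidecidable}
propositions. These are the propositions $\exists n.\,\alpha\,n=1$ with
$\alpha:\N\to2$. The map $\tau\mapsto\{a\mid\tau\dn a\}$ identifies $\Dq A$
with $L_\Sigma A$. For surjectivity, suppose $u\dn=\sigma\dn$ with
$\sigma\in D1$, and chop $\sigma$ with the element of $u$.

A map $f:B\to L(A+B)$ is a loop body, which either exits with a result or
continues from a new state. For $b\in B$, put $u_0=\{b\}$ and
\[
u_{n+1}=\{b'\mid\inr\,b'\in f^*u_n\},\qquad
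v_n=\{a\mid\inl\,a\in f^*u_n\},\qquad
f^\dagger b=\textstyle\bigcup_n v_n .
\]
This makes $L$ an \emph{Elgot monad}. That is, the following laws hold in its
Kleisli category, whose composition we write $\diamond$:
\[
\begin{array}{l@{\quad}l}
\textit{fixpoint} & f^\dagger=[\id,f^\dagger]\diamond f,\\
\textit{naturality} & g\diamond f^\dagger=((g+\id)\diamond f)^\dagger,\\
\textit{codiagonal} & f^{\dagger\dagger}=([\id,\inr]\diamond f)^\dagger
   \text{ for $f$ from $B$ to $(A+B)+B$},\\
\textit{uniformity} & f\diamond h=(\id+h)\diamond g\text{ implies }
   f^\dagger\diamond h=g^\dagger,\text{ for pure }h.
\end{array}
\]
A Kleisli map is pure if it factors through $\eta$. The laws are standard: in
each, the two sides relate an input to an output by the same finite chains of
steps. For a \emph{strong} Elgot monad, such as $L$, one also requires
$(C\times f)^\dagger=C\times f^\dagger$, up to distributivity.

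\subsection{Closure rules}

A \emph{run} consists of propositions $r_n,p_n$ $(n\in\N)$ such that $r_0$
holds, $p_n\vee r_{n+1}$ implies $r_n$, and $p_n\wedge r_{n+1}$ is false. We
read $r_n$ as ``iteration $n$ is reached'' and $p_n$ as ``iteration $n$
exits''. Figure~\ref{fig:rules} gives three closure conditions on a set
$\cS\subseteq\Omega$. The first is Rosolini's dominance axiom~\cite{Ros}.

\begin{figure}[ht]
\[
\begin{array}{c}
\infer[(\rseq)]{(p\wedge q)\in\cS}{p\in\cS & p\to(q\in\cS)}
\qquad
\infer[(\rit)]{(\exists n.\,p_n)\in\cS}
  {(r,p)\text{ is a run} & \forall n.\,(p_n\vee r_{n+1})\in\cS}
\\[2ex]
\infer[(\rlim)]{(\exists n.\,p_n)\in\cS}
  {\forall n.\,p_n\in\cS & \forall n.\,p_n\to p_{n+1}}
\end{array}
\]
\caption{Closure under sequencing, iteration and limits}\label{fig:rules}
\end{figure}

\begin{lem}\label{lem:rules}
Let $\cS$ contain $\bot,\top$ and be closed under $(\rseq)$.
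\begin{enumerate}
\item $L_\cS$ is a submonad of $L$.
\item If $(p\vee q)\in\cS$ and $\neg(p\wedge q)$, then $p\in\cS$.
\item $L_\cS$ is closed under $(-)^\dagger$ iff $\cS$ is closed under $(\rit)$.
\item If $\cS$ is closed under $(\rlim)$, then it is closed under $(\rit)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a\in u$, then $k^*u=k\,a$. Apply $(\rseq)$ to $u\dn$ and $(k^*u)\dn$.

(2) Under the hypothesis $p\vee q$, the proposition $p$ is $\top$ or $\bot$.
Apply $(\rseq)$.

(3) Let $f:B\to L_\cS(A+B)$ and $b\in B$. The propositions $r_n=u_n\dn$ and
$p_n=v_n\dn$ form a run, and $p_n\vee r_{n+1}=(f^*u_n)\dn$. By induction on
$n$, using (1) and (2), both $u_n\dn$ and $(f^*u_n)\dn$ lie in $\cS$. So
$(\rit)$ gives $(f^\dagger b)\dn\in\cS$. Conversely, a run satisfying the
premises of $(\rit)$ defines $f:\N\to L_\cS(\N+\N)$ by
\begin{equation}\label{eq:body}
f\,n=\{\inl\,n\mid p_n\}\cup\{\inr\,(n+1)\mid r_{n+1}\},
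\end{equation}
and then $f^\dagger0=\{n\mid p_n\}$.

(4) Put $g_0\,b=\emptyset$ and $g_{n+1}\,b=[\eta,g_n]^*(f\,b)$. Then
$f^\dagger b$ is the increasing union of the $g_n\,b$, which lie in $L_\cS A$
by (1). Now use (3).
\end{proof}

We define three sets of propositions.
\begin{itemize}
\item $\Sigma_\rseq$ is the least superset of $\Sigma$ closed under $(\rseq)$.
\item $\Sigma_\rit$ is the least superset of $\Sigma$ closed under $(\rseq)$
and $(\rit)$.
\item $\Sigma_\rlim$ is the least superset of $\{\bot,\top\}$ closed under
$(\rlim)$.
\end{itemize}
We call the corresponding subfunctors of $L$, in this order, $K$, $E$ and $P$.

\begin{prop}\label{prop:chain}
We have $\Dq\subseteq K\subseteq E\subseteq P$. The functor $K$ is a monad,
and $E$ and $P$ are strong Elgot monads.
\end{prop}

\begin{proof}
A semidecidable proposition is an increasing join of decidable ones, so
$\Sigma\subseteq\Sigma_\rlim$. Consider the set of those $p$ such that, for
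all $q$, $p\to(q\in\Sigma_\rlim)$ implies $(p\wedge q)\in\Sigma_\rlim$. It
contains $\bot,\top$ and is closed under $(\rlim)$, because conjunction
distributes over joins. Hence $\Sigma_\rlim$ is closed under $(\rseq)$.
The rest follows from Lemma~\ref{lem:rules}, as the laws are inherited
from~$L$.
\end{proof}

\section{Relation to the standard partiality monads}\label{sec:standard}

In the literature, $P$ and $K$ are specified by universal properties. We check
that our definitions have these properties, with no appeal to choice.

\subsection{Free pointed $\omega$-cpos}

A pointed $\omega$-cpo is a poset with a least element and suprema of
increasing sequences. Morphisms preserve both.

\begin{prop}\label{prop:P}
For any $A$, the set $PA$, ordered by inclusion, is the free pointed
$\omega$-cpo on $A$.
\end{prop}

\begin{proof}
It is a pointed $\omega$-cpo by $(\rlim)$. Let $h:A\to B$ be a map into a
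pointed $\omega$-cpo. We prove the following by induction on
$p\in\Sigma_\rlim$: whenever $u\dn=p$, the set $h[u]$ has a supremum, and
every morphism $PA\to B$ extending $h$ sends $u$ to it. This is clear for
$\bot$ and $\top$. If $p$ is the increasing join of the $p_n$, then $u$ is the
increasing union of the sets $\{a\in u\mid p_n\}$, and we take the supremum of
their suprema. Finally, $u\mapsto\sup h[u]$ is a morphism extending $h$.
\end{proof}

\subsection{Free Elgot algebras}

An \emph{Elgot algebra} is a set $B$ with a map $\beta:DB\to B$ such that
\[
\beta\sglt b=b,\qquad
\beta(\later\tau)=\beta\,\tau,\qquad
\beta(\tau\chop k)=\beta(\tau\chop\lambda x.\,\sglt{\beta(k\,x)}).
\]
In other words, it is an algebra of the monad $D$ that ignores a single
delay.\footnote{Goncharov~\cite{Gon} starts from uniform-iteration algebras,
which amount to the first two laws, and derives the third for the free
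algebras. We impose all three. Section~\ref{sec:discussion} shows directly
that our negative answer also holds with the first two alone.}
Commuting two chops shows that it ignores all delays.

\begin{lem}\label{lem:wbisim}
In any Elgot algebra, if $\tau\approx\tau'$, then $\beta\,\tau=\beta\,\tau'$.
\end{lem}

\begin{proof}
If $\tau\dn b$, then $\tau'\dn b$, and so $\beta\,\tau'=b$ by the first two
laws. Hence $\tau\chop\lambda\_.\,\sglt{\beta\,\tau'}=\tau$, and the third law
gives $\beta(\tau\chop\lambda\_.\,\tau')=\beta\,\tau$. Symmetrically,
$\beta(\tau'\chop\lambda\_.\,\tau)=\beta\,\tau'$. The two chops are equal:
each ends in $b$ after $n$ steps iff $\tau\dn_i b$ and $\tau'\dn_j b$ for some
$i+j=n$.
\end{proof}

Let $s\in\Sigma$, and let $b\in B$ be defined under the hypothesis $s$. By the
lemma, we may write $[s]\,b$ for the value of $\beta$ at any trace
representing $\{b\mid s\}$. The laws give
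\begin{equation}\label{eq:brackets}
[s]\,b=b\text{ if $s$ holds},\qquad
[s]\,[t]\,b=[s\wedge t]\,b=[t]\,[s]\,b\quad(s,t\in\Sigma).
\end{equation}
A map is a homomorphism iff it commutes with all the operations $[s]$. By
$(\rseq)$, the set $KA$ is an Elgot algebra with
$\beta\,\tau=\bigcup\{u\mid\tau\dn u\}$.

We also need an induction principle for $\Sigma_\rseq$ that adds one trace at
a time.

\begin{lem}\label{lem:ind}
$\Sigma_\rseq$ is the least set that contains $\top$ and is closed under those
instances of $(\rseq)$ in which $p\in\Sigma$, with the premise $p\in\cS$
omitted.
\end{lem}

\begin{proof}
Let $\cS$ be this least set. Then $\Sigma\subseteq\cS\subseteq\Sigma_\rseq$.
We show by induction on $p\in\cS$ that $p\to(q\in\cS)$ implies
$(p\wedge q)\in\cS$. The case $p=\top$ is trivial. Let $p=s\wedge p'$, where
$s\in\Sigma$ and the induction hypothesis holds for $p'$ under $s$. Under $s$
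we have $p'\to(q\in\cS)$, hence $(p'\wedge q)\in\cS$. The restricted rule
gives $(s\wedge p'\wedge q)\in\cS$.
\end{proof}

\begin{prop}\label{prop:K}
For any $A$, the set $KA$ is the free Elgot algebra on $A$.
\end{prop}

\begin{proof}
Fix an Elgot algebra $B$. For a proposition $p$, let $B^p$ be the algebra of
functions $\{\ast\mid p\}\to B$, with pointwise operations. An
\emph{extension} for $p$ is a homomorphism $e:B^p\to B$ such that
$e\,g=g(\ast)$ if $p$ holds. If $p\to s$ with $s\in\Sigma$, then $g=[s]\,g$ in
$B^p$. So every extension satisfies
\begin{equation}\label{eq:ext}
e\,g=[s]\,(e\,g).
\end{equation}

We first show, by Lemma~\ref{lem:ind}, that each $p\in\Sigma_\rseq$ has
exactly one extension $e_p$. This is clear for $\top$. Let $p=s\wedge q$,
where $s\in\Sigma$ and $q$ has exactly one extension under the hypothesis $s$.
Under $s$ we have $p=q$. So (\ref{eq:ext}) forces $e\,g=[s]\,(e_q\,g)$.
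Conversely, this formula defines an extension. It has the right value if $p$
holds, and for $t\in\Sigma$ we get from (\ref{eq:brackets}) that
\[
e([t]\,g)=[s]\,[t]\,(e_q\,g)=[t]\,[s]\,(e_q\,g)=[t]\,(e\,g).
\]

Now let $h:A\to B$. For $u\in KA$, let $h_u\in B^{u\dn}$ be $h$ applied to the
element of $u$, and put $\hat h\,u=e_{u\dn}\,h_u$. Then $\hat h$ extends $h$.
If $v=[s]\,u$, then $v\dn\to s$, and $v=u$ under $s$. So (\ref{eq:ext}) gives
$\hat h\,v=[s]\,(\hat h\,v)=[s]\,(\hat h\,u)$, and $\hat h$ is a homomorphism.

Let $\varphi$ be any homomorphism extending $h$. We show
$\varphi\,u=\hat h\,u$ by induction on $u\dn$, again using
Lemma~\ref{lem:ind}. If $u\dn=\top$, then $u$ is a singleton. If
$u\dn=s\wedge q$, then $u=[s]\,u$, and the induction hypothesis applies to $u$
under $s$. Hence
$\varphi\,u=[s]\,(\varphi\,u)=[s]\,(\hat h\,u)=\hat h\,u$.
\end{proof}

\section{Sheaf semantics}\label{sec:sheaves}

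\subsection{Propositions as open sets}

We recall how the logic is interpreted in the topos $\Sh(X)$ of sheaves on a
space $X$; see~\cite[Chs.~II, VI]{MM}. A proposition over an open set $W$ is
an open set $V\subseteq W$. A natural number is a locally constant function.
A sequence of elements of a sheaf $A$ over $W$ is a sequence of sections over
$W$. Disjunctions and existential statements hold when they hold locally.

A subset $\cS\subseteq\Omega$ is a subsheaf. We say that $V$ is in $\cS$
\emph{at} $x$ if $V\cap N\in\cS(N)$ for some open neighbourhood $N$ of $x$.
Thus $V\in\cS(W)$ iff $V$ is in $\cS$ at every point of $W$. A section of
$L_\cS A$ over $W$ is a pair $(V,a)$ with $V\in\cS(W)$ and $a\in A(V)$.

A binary sequence over $N$ is a sequence of clopen subsets of $N$. So $V$ is
semidecidable at $x$ iff, for some open $N\ni x$, the set $V\cap N$ is a
countable union of clopen subsets of $N$. The rules take the following form.
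\begin{itemize}
\item[$(\rseq)$] If $V\in\cS(W)$ and $V'\in\cS(V)$, then $V'\in\cS(W)$.
\item[$(\rit)$] Let $R_0=W$, and let $V_n$ and $R_{n+1}$ be disjoint open
subsets of $R_n$ with $V_n\cup R_{n+1}\in\cS(W)$, for all $n$. Then
$\bigcup_nV_n\in\cS(W)$.
\item[$(\rlim)$] Each $\cS(W)$ is closed under unions of increasing sequences.
\end{itemize}
The sets $\Sigma_\rseq$, $\Sigma_\rit$ and $\Sigma_\rlim$ are interpreted by
the least subsheaves with the respective closure properties.

\subsection{Uniqueness of structure}

The next lemma turns statements about propositions into statements about
functors. It does not assume that the transformations are strong.

\begin{lem}\label{lem:rigid}
Let $\cS$ and $\cS'$ be subsheaves of $\Omega$ containing $\top$.
\begin{enumerate}
\item Let $\varphi:L_\cS\to L_{\cS'}$ be natural. If $\varphi$ is invertible,
then $\cS=\cS'$. If $\varphi\circ\eta=\eta$, then $\cS\subseteq\cS'$ and
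$\varphi$ is the inclusion.
\item If the functor $L_\cS$ has a monad structure, then $\cS$ is closed under
$(\rseq)$, and the structure is the one inherited from $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1_V$ be the subterminal sheaf given by an open set $V$. We have
$L_\cS1=\cS$, and $L_\cS1_V\subseteq\cS$ consists of the open sets contained
in $V$.

(1) A section $V\in\cS(W)$ comes from $L_\cS1_V$. By naturality,
$\varphi V\subseteq V$. If $\varphi$ is invertible, the same applies to its
inverse. Then $\varphi V=V$, and $\cS=\cS'$. Suppose instead that $\varphi$
preserves $\eta$. The domain of $\varphi(V,a)$ is $\varphi V\subseteq V$, and
its restriction to $V$ is $\varphi(\eta\,a)=\eta\,a$. So $\varphi(V,a)=(V,a)$.

(2) Let $(\eta',\mu)$ be a monad structure on $T=L_\cS$, and let
$U=\eta'_1(\ast)\in\cS(X)$. A section $a\in A(W)$ is a map $1_W\to A$.
Naturality along this map and along $1_W\to1$ gives
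$\eta'a=(U\cap W,\,a|_{U\cap W})$. Hence $\eta'_{T1}$ identifies the global
sections $U$ and $X$ of $T1$. But $\eta'_{T1}$ has the left inverse $\mu_1$.
So $U=X$ and $\eta'=\eta$.

Let $V\in\cS(W)$ and $V'\in\cS(V)$. The section $t=(V,V')$ of $TT1$ comes from
$TT1_{V'}$, so $\mu\,t\subseteq V'$. Its restriction to $V$ is $\eta\,V'$, so
$\mu\,t\cap V=V'$. Thus $V'=\mu\,t\in\cS(W)$. For a general section
$(V,(V',a))$ of $TTA$, naturality now shows that its image has domain $V'$.
Restricting to $V$ shows that the image is $(V',a)$.
\end{proof}

\subsection{Paths and connectedness}

An open set $V\subseteq W$ is \emph{saturated} in $W$ if every path in $W$
that meets $V$ lies in $V$. A point $x$ is \emph{tame} if it has arbitrarily
small open neighbourhoods $N$ of the following kind: $N$ is the union of a
path-connected set containing $x$ and countably many path-connected clopen
subsets of $N$. Our four classes of propositions agree at tame points.

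\begin{lem}\label{lem:tame}
Every $V\in\Sigma_\rlim(W)$ is saturated in $W$ and is semidecidable at every
tame point of $W$.
\end{lem}

\begin{proof}
Saturation is preserved by restriction. It is also local: if it holds near
every point, then the preimage of $V$ under a path is clopen in $[0,1]$. So
the saturated sets form a subsheaf. It contains $\bot,\top$ and is closed
under unions, hence it contains $\Sigma_\rlim$.

Let $x$ be tame. If $x\in V$, there is nothing to prove. Otherwise choose
$N\subseteq W$ as in the definition. By saturation, $V$ misses the piece
containing $x$, and it contains or misses each of the clopen pieces.
\end{proof}

Recall that $X$ is \emph{locally connected at} $x$ if $x$ has arbitrarily
small connected open neighbourhoods.

\begin{lem}\label{lem:conn}\hfill
\begin{enumerate}
\item If $X$ is locally connected at $x$ and $V$ is semidecidable at $x$, then
either $x\in V$ or $V$ misses a neighbourhood of $x$.
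\item If $X$ is locally connected at every point that is not tame, then
$\Sigma=\Sigma_\rseq$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A union of clopen subsets of a connected set $N$ is $\emptyset$ or $N$.

(2) Let $V\in\Sigma(W)$ and $V'\in\Sigma(V)$. Then
$V'\in\Sigma_\rseq(W)\subseteq\Sigma_\rlim(W)$, so $V'$ is semidecidable at
tame points. At any other $x\in W$ we apply (1) to $V$. If $x\in V$, then $V'$
is semidecidable at $x$ by assumption. Otherwise $V'$ is empty near $x$.
\end{proof}

\section{Separating examples}\label{sec:examples}

Let $C$ be the unit circle in the complex plane. Define two disjoint spirals
inside it by
\[
y(t)=(1-2^{-t})\,e^{2\pi it}\quad(t\geq1),\qquad
Y=\{y(t)\mid t\geq1\},\qquad Z=-Y .
\]
The set $G=C\cup Y\cup Z$ is compact. Each spiral is open in $G$ and has all
of $C$ in its closure. Hence $G$ and $G\setminus\{1\}$ are connected. The free
end of $Z$ is $-1/2$.

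Take copies $G_n=C_n\cup Y_n\cup Z_n$ of $G$, for $n\in\N$, and link them in
one of three ways.
\begin{itemize}
\item For $X_\rseq$, leave them disjoint.
\item For $X_\rit$, glue the point $-1/2$ of $Z_n$ to the point $1$ of
$C_{n+1}$.
\item For $X_\rlim$, glue the point $-1$ of $C_n$ to the point $1$ of
$C_{n+1}$.
\end{itemize}
In each case, the space $X$ is the one-point compactification of the result.
It is compact, Hausdorff and second countable, hence metrizable. The new point
$\infty$ has the basic open neighbourhoods
\[
W_n=X\setminus(G_0\cup\dots\cup G_{n-1}).
\]
For $J\subseteq\N$, put $Y_J=\bigcup_{n\in J}Y_n$. The proposition $Y_\N$ is
the counterexample in all three spaces. The linking determines which rule is
needed to obtain it.

\begin{lem}\label{lem:spaces}
In each of the three spaces:
\begin{enumerate}
\item every point other than $\infty$ is tame;
\item $Y_n\in\Sigma(X)$ for each $n$;
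\item $Y_\N\in\Sigma_\rlim(X)$, but $Y_\N$ is not semidecidable at $\infty$.
\end{enumerate}
Moreover, $X_\rit$ and $X_\rlim$ are locally connected at $\infty$, and so
satisfy $\Sigma=\Sigma_\rseq$.
\end{lem}

\begin{proof}
(1) In $G$, a point of a spiral has arcs as basic neighbourhoods. For $z\in C$
and $0<\delta<1/2$, consider
\begin{equation}\label{eq:sector}
N=\{w\in G\mid |w|>1-\delta,\ |\arg(w/z)|<\delta\}.
\end{equation}
This set consists of an arc of $C$ and countably many arcs of the spirals. An
arc of $Y$ has the form $y[I]$, where the bounded open interval $I$ is a
component of $y^{-1}[N]$. It is open in $G$. Its closure adds only its two
endpoints, which lie outside $N$. So it is clopen in $N$, and the same goes
for the arcs of $Z$. At a glued point, we take the union of two of the
neighbourhoods just described, one from each side. We always take them small
enough to contain no other glued point. The pieces containing the glued point
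merge, and the remaining pieces stay clopen.

(2) The set $Y_n$ is open, with boundary $C_n$. Near a point of $C_n$, it is a
union of clopen arcs as in (1).

(3) The set $Y_\N$ is the increasing union of the semidecidable sets
$Y_0\cup\dots\cup Y_n$. Every neighbourhood $N$ of $\infty$ contains some
$G_m$, which is connected and meets both $Y_\N$ and its complement. So
$Y_\N\cap N$ is not a union of clopen subsets of $N$.

Finally, in $X_\rit$ and $X_\rlim$, the set $W_n\setminus\{\infty\}$ for
$n\geq1$ is the union of the connected sets
$G_n\setminus\{1\},G_{n+1},G_{n+2},\ldots$, each of which meets the next. It
is dense in $W_n$, so $W_n$ is connected. Lemma~\ref{lem:conn}(2) applies.
\end{proof}

\subsection{No sequencing}

In $X_\rseq$, we can first compute which copy of $G$ we are in, and then run
the computation $Y_n$ for that copy. Both stages have traces locally. Their
composite has no trace near $\infty$.

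\begin{prop}\label{prop:seq}
In $\Sh(X_\rseq)$, we have $\Dq\subsetneq K=E=P$. The functor $\Dq$ has no
monad structure.
\end{prop}

\begin{proof}
Let $V\in\Sigma_\rlim(W)$. By Lemma~\ref{lem:tame}, it is semidecidable at all
points other than $\infty$. If $\infty\in V$, then $V\in\Sigma(W)$. Otherwise
$V\in\Sigma(W\setminus\{\infty\})$. Since the $G_n$ are clopen, we also have
$W\setminus\{\infty\}\in\Sigma(W)$. So $V\in\Sigma_\rseq(W)$ in both cases,
and $\Sigma_\rseq=\Sigma_\rlim$. This class differs from $\Sigma$ by
Lemma~\ref{lem:spaces}(3). The last claim follows from
Lemma~\ref{lem:rigid}(2).
\end{proof}

\subsection{Sequencing without iteration}

In $X_\rit$, we can no longer compute which copy we are in, but a loop can
inspect the copies in order. Put
\[
R_0=X,\qquad R_{n+1}=Z_n\cup W_{n+1}.
\]
The complement of $R_{n+1}$ is the compact set
$G_0\cup\dots\cup G_{n-1}\cup C_n\cup Y_n$. So $R_{n+1}$ is open, and its
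boundary is $C_n$. Near a point of $C_n$, it is a union of clopen arcs of
$Z_n$. Hence $R_{n+1}\in\Sigma(X)$. The sets $Y_n$ and $R_{n+1}$ are disjoint
subsets of $R_n$, so they form a run. Formula (\ref{eq:body}) turns this run
into a loop body
\[
f:\N\to\Dq(\N+\N),\qquad
f\,n=\begin{cases}\inl\,n&\text{on }Y_n,\\
\inr\,(n+1)&\text{on }R_{n+1}.\end{cases}
\]

\begin{prop}\label{prop:it}
In $\Sh(X_\rit)$, we have $\Dq=K\subsetneq E=P$. No map $g:\N\to K\N$
satisfies $g=[\id,g]\diamond f$. In particular, no iteration operator makes
$K$ an Elgot monad.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spaces}, we have $\Sigma=\Sigma_\rseq\neq\Sigma_\rlim$. We
prove $\Sigma_\rlim\subseteq\Sigma_\rit$.

Let $\cS(W)$ consist of the saturated open sets $V\subseteq W$ with this
property: if $\infty\in W\setminus V$, then $V$ is contained in $Y_\N$ near
$\infty$. This is a subsheaf containing $\bot$ and $\top$. We claim that the
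neighbourhood can be chosen independently of $V$:
\begin{equation}\label{eq:uniform}
\text{if }V\in\cS(W),\ W_n\subseteq W\text{ and }\infty\notin V,
\text{ then }V\cap G_m\in\{\emptyset,Y_m\}\text{ for all }m>n.
\end{equation}
Suppose that $V$ meets $C_m\cup Z_m$. As $V$ is open, it meets $Z_m$. As it is
saturated, it contains the path-connected set $Z_m\cup C_{m+1}$. By induction,
it contains $C_j$ for all $j>m$, contrary to $V\in\cS(W)$. So
$V\cap G_m\subseteq Y_m$, and saturation gives (\ref{eq:uniform}).

By (\ref{eq:uniform}), $\cS$ is closed under unions. Hence
$\Sigma_\rlim\subseteq\cS$. Now let $V\in\Sigma_\rlim(W)$. It is semidecidable
at all points other than $\infty$, and also at $\infty$ if $\infty\in V$. If
$\infty\in W\setminus V$, then $V$ agrees near $\infty$ with some $Y_J$. But
$Y_J\in\Sigma_\rit(X)$: apply $(\rit)$ to the run above, with $Y_n$ replaced
by $\emptyset$ for $n\notin J$. So $V\in\Sigma_\rit(W)$.

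Suppose that $g$ solves the equation. Then $g\,n=g\,(n+1)$ on $R_{n+1}$, and
$g\,n=\eta\,n$ on $Y_n$. Since $Y_n\subseteq R_n\subseteq\dots\subseteq R_0$,
we get $g\,0=\eta\,n$ on $Y_n$ for every $n$. The domain of $g\,0$ is
semidecidable and meets every neighbourhood of $\infty$. By
Lemma~\ref{lem:conn}(1), it contains $\infty$. So the value of $g\,0$ is
constant near $\infty$, which is a contradiction.
\end{proof}

\subsection{Iteration without limits}

In $X_\rlim$, a path joins all the circles to $\infty$. A loop that runs
forever at $\infty$ must therefore run forever on a whole neighbourhood.

\begin{prop}\label{prop:lim}
In $\Sh(X_\rlim)$, we have $\Dq=K=E\subsetneq P$. Thus $\Dq$ is a strong Elgot
monad. Some increasing sequence in $\Dq\N$ has no upper bound.
\end{prop}

\begin{proof}
Again $\Sigma=\Sigma_\rseq\neq\Sigma_\rlim$ by Lemma~\ref{lem:spaces}. We show
that $\Sigma$ is closed under $(\rit)$. Let $(R_k,V_k)$ be any run over $W$
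that satisfies the premises. By Lemma~\ref{lem:rules}(2), all $R_k$ and $V_k$
lie in $\Sigma(W)$. By Lemma~\ref{lem:tame}, the set $V=\bigcup_kV_k$ is
semidecidable at all points other than $\infty$. If $\infty\in W$, choose $n$
with $W_n\subseteq W$. There are two cases.
\begin{itemize}
\item $\infty\notin R_k$ for some $k$: By Lemma~\ref{lem:conn}(1), $R_k$ is
empty near $\infty$. It contains $V_j$ for all $j\geq k$. So $V$ agrees near
$\infty$ with the semidecidable set $V_0\cup\dots\cup V_{k-1}$.

\item $\infty\in R_k$ for all $k$: The set
$\{\infty\}\cup(W_n\cap\bigcup_mC_m)$ is path-connected, since successive
half-circles form a path converging to $\infty$. Each $R_k$ is saturated, so
it contains this set. Being open, it meets $Y_m$ and $Z_m$ for all $m\geq n$,
and so contains them too. Thus $W_n\subseteq R_{k+1}$ for all $k$, and $V$
misses $W_n$.
\end{itemize}
In both cases, $V$ is semidecidable at $\infty$.

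For the last claim, let $u_k$ have domain $Y_0\cup\dots\cup Y_k$ and value $n$
on $Y_n$. An upper bound of the $u_k$ would have value $n$ on $Y_n$ for all
$n$. This is impossible, as at the end of the previous proof.
\end{proof}

\subsection{Independence}

The three examples can be combined freely.

\begin{cor}[Independence]\label{cor:all}
For any subset of the three inclusions $\Dq\subseteq K\subseteq E\subseteq P$,
there is a nonempty compact metric space $X$ such that exactly those
inclusions are proper in $\Sh(X)$. Two of the four functors are naturally
isomorphic only if they are equal.
\end{cor}

\begin{proof}
Take the disjoint union of a point and the corresponding spaces among
$X_\rseq$, $X_\rit$ and $X_\rlim$. The logic is interpreted on each summand
separately. The last claim is Lemma~\ref{lem:rigid}(1).
\end{proof}

Markov's principle says that $\neg\neg p\to p$ for $p\in\Sigma$. It removes
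the distinction between termination and nondivergence that is studied
in~\cite{NU}. Our separations do not depend on that distinction.

\begin{prop}\label{prop:markov}
For any space $X$, there is a space $\hat X$ such that the same inclusions are
proper in $\Sh(\hat X)$ as in $\Sh(X)$, and $\Sh(\hat X)$ satisfies
$\neg\neg p\to p$ for all $p\in\Sigma_\rlim$.
\end{prop}

\begin{proof}
Let $\hat X=X\times\{0,1\}$, with projection $\pi$ to $X$. The points $(x,1)$
are isolated. The basic neighbourhoods of $(x,0)$ are the sets $\pi^{-1}N$
with $N\ni x$ open. Given $\cS$ on $X$, let $\hat\cS$ consist of the open sets
that agree near each $(x,0)$ with $\pi^{-1}V$, for some $V$ that is in $\cS$
at $x$. Every neighbourhood of $(x,0)$ contains $(x,1)$, so
\[
\hat\cS(\pi^{-1}W)=\{\pi^{-1}V\mid V\in\cS(W)\}.
\]
For the same reason, the clopen subsets of $\pi^{-1}N$ are the preimages of
those of $N$. So $\hat\Sigma$ is the class of semidecidable propositions on
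$\hat X$.

If $\cS$ is closed under one of the rules, then so is $\hat\cS$, by the
displayed equation. If $\cS'$ on $\hat X$ is closed under one of the rules,
then so is $\{V\mid\pi^{-1}V\in\cS'\}$ on $X$. At isolated points, the only
propositions are $\bot$ and $\top$. By minimality, each of the four classes on
$\hat X$ is therefore $\hat\cS$ for the corresponding class $\cS$ on $X$. This
proves the first claim.

Let $V\in\hat\cS(W)$, where $W\subseteq\hat X$ is open, and let
$(x,i)\in W\setminus V$. Then $(x,1)$ is an isolated point outside $V$, and it
lies in every neighbourhood of $(x,i)$. So $(x,i)$ is not in the interior of
the closure of $V$. That is, $\neg\neg V=V$.
\end{proof}

To pass to type theory, we use Shulman's theorem~\cite{Shu}. Assuming
inaccessible cardinals, every Grothendieck $(\infty,1)$-topos is presented by
a model category that interprets Martin-L\"of type theory with univalent
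universes and propositional resizing. Propositional truncations and set
quotients are definable in this type theory.

\begin{cor}
Under the same assumption, this type theory proves none of the following
statements about functors on sets.
\begin{enumerate}
\item $\Dq$ has a monad structure.
\item If $\Dq$ has a monad structure, then $K$ is an Elgot monad.
\item If $\Dq$ is an Elgot monad, then it is isomorphic to $P$.
\end{enumerate}
\end{cor}

\begin{proof}
Interpret the theory in the sheaves of spaces on $X_\rseq$, $X_\rit$ and
$X_\rlim$ respectively. The sets of the model are the ordinary sheaves, with
the usual $\N$, $\Omega$, function sets and quotients. So
Propositions~\ref{prop:seq}--\ref{prop:lim} and Lemma~\ref{lem:rigid} apply.
The counterexamples use only small sheaves and persist on every open
neighbourhood of $\infty$. Hence it does not matter whether the existence
claims are truncated.
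\end{proof}

\subsection{Discussion}\label{sec:discussion}

Let $K'$ be the monad of free algebras for just the two laws
$\beta\sglt b=b$ and $\beta(\later\tau)=\beta\,\tau$. We show that this
variation does not escape Proposition~\ref{prop:it}. The proof exhibits the
traces carried by the spirals.

\begin{prop}
In $\Sh(X_\rit)$, no iteration operator on $K'$ satisfies the fixpoint law.
\end{prop}

\begin{proof}
Each $KA$ satisfies the two laws, and the Kleisli extensions of $K$ are
homomorphisms. So freeness gives a monad morphism $\varphi:K'\to K$ consisting
of homomorphisms. It suffices to lift each $f\,n$ to a global section $f'n$ of
$K'(\N+\N)$. Indeed, $\varphi$ would send a solution for $f'$ to a solution
for $f$.

We represent $f\,n$ locally by traces. On $Y_n\cup R_{n+1}$, take the trace
with no delay. Outside the closure of this set, take the infinite trace. The
remaining points lie on $C_n$. Around such a point, take a neighbourhood $N$
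as in the proof of Lemma~\ref{lem:spaces}. On $N\cap G_n$, which is a sector
(\ref{eq:sector}), choose a continuous $\theta\leq1$ with
$w=|w|\,e^{2\pi i\theta(w)}$. Let the trace at $w$ end after
\[
t-\theta(w)\ \text{ steps if }w=y(t),\qquad
t+\tfrac12-\theta(w)\ \text{ steps if }w=-y(t),
\]
and let it be infinite elsewhere in $N$. These step counts are natural numbers
and are constant on each arc. Each count occurs on at most two arcs, hence on
a clopen set. So we have defined a section of $D(\N+\N)$ over $N$.

Two choices of $\theta$ differ locally by an integer constant. It follows that
any two of our local traces agree, near each common point, up to finitely many
initial delays. By the second law, their images under $\beta\circ D\eta$
agree. These images glue to the required section $f'n$.
\end{proof}

\section{Initiality}\label{sec:initial}

A morphism of Elgot monads is a monad morphism that preserves iteration. An
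initial Elgot monad would be the canonical domain for the extensional
semantics of While, and under countable choice $K$ has this
role~\cite{Gon}. We have seen that $K$ may fail to be an Elgot monad. The
monad $P$ always is one, but it may be too large.

\begin{cor}
In $\Sh(X_\rlim)$, the monad $P$ is not an initial Elgot monad.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:lim}, $\Dq$ is an Elgot monad properly contained in
$P$. By Lemma~\ref{lem:rigid}(1), there is no monad morphism $P\to\Dq$.
\end{proof}

This leaves $E$ as the natural candidate. We show that over $X_\rit$ no monad
of partial elements is initial. Such a monad has only one nowhere defined
computation, whereas the Elgot laws do not force two endless loops to be
equal.

Fix a space $X$ that is locally connected at a point $\infty$. We identify
sheaves with their \'etale spaces. A map $B\to LA$ is then a continuous
partial map over $X$ with open domain. Such a map is a local homeomorphism on
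its domain.

A \emph{coloured map} from $B$ to $A$ is such a partial map together with a
colour, $0$ or $1$, for each point of the stalk $B_\infty$ at which it is
undefined. Coloured maps compose as partial maps. If $g\diamond f$ is
undefined at $b\in B_\infty$, then it takes the colour of $f$ at $b$ when $f$
is undefined there, and the colour of $g$ at $f\,b$ otherwise.

This is the Kleisli category of a monad $M$. A section of $MA$ over $W$ is a
section $(V,a)$ of $LA$, equipped with a colour if $\infty\in W\setminus V$.
The strength of $L$ lifts to $M$ by keeping the colour. Forgetting colours is
a monad morphism $M\to L$.

Let $f$ be a coloured map from $B$ to $A+B$. Call a point of $B$
\emph{endless} if repeated application of $f$ to it always continues in $B$.
Write $\mathrm{End}(f)$ for the set of endless points. The partial map
underlying $f^\dagger$ is computed in $L$. If it is undefined at
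$b\in B_\infty$, we assign a colour as follows.
\begin{itemize}
\item If the orbit of $b$ reaches a point where $f$ is undefined, then $b$
gets the colour of that point.
\item If $b$ is endless, then it gets the colour $0$ if it is an interior
point of $\mathrm{End}(f)$, and $1$ otherwise.
\end{itemize}

\begin{lem}\label{lem:M}
$M$ is a strong Elgot monad, and $M\to L$ preserves iteration.
\end{lem}

\begin{proof}
The laws hold for the underlying partial maps, so we only compare colours. At
a point with a finite orbit, both sides of each law follow the same steps and
stop at the same place. It remains to consider endless points
$b\in B_\infty$.
\begin{itemize}
\item \emph{Fixpoint:} Let $f\,b=\inr\,b'$. Then $f$ maps a neighbourhood of
$b$ homeomorphically onto a neighbourhood of $b'$, preserving and reflecting
endlessness. So $b$ and $b'$ get the same colour.

\item \emph{Naturality:} The two loop bodies have the same endless points.

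\item \emph{Uniformity and strength:} One set of endless points is the
preimage of the other under a local homeomorphism, namely $h$ or the
projection $C\times B\to B$. Such preimages commute with interiors.

\item \emph{Codiagonal:} Let $\bar f=[\id,\inr]\diamond f$, and let $b$ be
endless for $\bar f$. Call a step \emph{inner} if it lands in the last summand
of $(A+B)+B$, and \emph{outer} if it lands in the middle one. Then
$\mathrm{End}(f)$ consists of the points of $\mathrm{End}(\bar f)$ with no
outer steps, and $\mathrm{End}(f^\dagger)$ of those with infinitely many.

On a connected open subset of $\mathrm{End}(\bar f)$, the kind of the $k$th
step is a continuous function, so it is constant. Points of $B_\infty$ have
arbitrarily small connected open neighbourhoods. Hence, if a point of
$B_\infty$ lies in $\mathrm{End}(f)$ or in $\mathrm{End}(f^\dagger)$, then it
is interior to that set iff it is interior to $\mathrm{End}(\bar f)$.

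If $b$ has infinitely many outer steps, this says that $f^{\dagger\dagger}$
and $\bar f^\dagger$ give it the same colour. Otherwise, let $b'$ be the point
reached by the last outer step, or $b$ itself if there is none. The colour of
$f^{\dagger\dagger}$ at $b$ is that of $f^\dagger$ at $b'$. Since
$b'\in\mathrm{End}(f)$, this is the colour of $\bar f^\dagger$ at $b'$. By the
fixpoint law, it is also the colour of $\bar f^\dagger$ at $b$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:noinit}
In $\Sh(X_\rit)$, let $\cS\subseteq\Omega$ contain $\top$, and equip $L_\cS$
with any structure of an Elgot monad. Then there is no morphism of Elgot
monads $L_\cS\to M$. So no such $L_\cS$ is initial among Elgot monads, or
among strong Elgot monads.
\end{prop}

\begin{proof}
Let $\varphi$ be such a morphism. By Lemma~\ref{lem:rigid}, $L_\cS$ is a
submonad of $L$, and the composite $L_\cS\to M\to L$ is the inclusion. So the
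iteration of $L_\cS$ is that of $L$. Iterating the destructor $D1\to1+D1$
gives the map $\tau\mapsto\tau\dn$. Hence $\Sigma\subseteq\cS$.

Take the sets $R_n$ defined before Proposition~\ref{prop:it}, and define
$g,h:\N\to L_\cS(0+\N)$ as follows. Both send $n$ to $\inr\,(n+1)$, but $g\,n$
has domain $X$, while $h\,n$ has domain $R_{n+1}$. Since $L0$ is terminal,
$g^\dagger=h^\dagger$. Therefore
$(\varphi\circ g)^\dagger=(\varphi\circ h)^\dagger$.

The \'etale space of $\N$ is $X\times\N$. For $\varphi\circ g$, every point is
endless, so $(\infty,0)$ gets the colour $0$. For $\varphi\circ h$, the point
$(x,0)$ is endless iff $x\in\bigcap_nR_n=\{\infty\}$. So $(\infty,0)$ gets the
colour $1$. This is a contradiction.
\end{proof}

\section{Related work}\label{sec:related}

The delay monad and its weak bisimilarity are due to Capretta~\cite{Cap}.
Nakata and Uustalu~\cite{NU} developed chop and its iteration into a program
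logic. From them we take the name and notation of chop. Like them, we specify
what happens after a trace
without deciding whether the trace ends. They keep track of individual steps,
so the problem of the quotient does not arise in their work.

Chapman et al.~\cite{CUV} identified that problem. Altenkirch et
al.~\cite{ADK} constructed $P$ as a quotient inductive-inductive type and
proved that it agrees with $\Dq$ under countable choice. Goncharov~\cite{Gon}
introduced $K$, drawing on the Elgot algebras of Ad\'amek, Milius and
Velebil~\cite{AMV}. He gave sufficient conditions, in the form of omniscience
and choice principles, for $K$ to be a quotient of $D$ and an initial Elgot
monad. Our models show that such conditions cannot simply be dropped.

Describing partiality by a class of propositions goes back to
Rosolini~\cite{Ros}. Escard\'o and Knapp~\cite{EK} and Uustalu and
Veltri~\cite{UV} apply this description in type theory. Much of
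Sections~\ref{sec:traces} and~\ref{sec:standard} is close to these works and
to~\cite{Gon}. In particular, the identification of $\Dq$ with $L_\Sigma$ and
the description of $P$ by propositions are not new, and
Lemma~\ref{lem:wbisim} is close to an observation of Goncharov. We included
proofs to make sure that no choice is used.

Escard\'o and Knapp showed that closure of $\Sigma$ under $(\rseq)$ is
equivalent to a weak choice principle. De Jong et al.~\cite{JKMN} relate
further closure properties of semidecidability to this principle, and they use
the Sierpi\'nski type to avoid it. Countable choice is unprovable in univalent
type theory, as Coquand, Mannaa and Ruch~\cite{CMR} showed with stacks. In
talks from 2019, Swan announced failures of weak choice principles in cubical
models, and we recall the principle of Escard\'o and Knapp being among them.
We therefore claim no priority for the bare failure of $(\rseq)$. That failure
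does not distinguish $K$, $E$ and $P$. Over $X_\rit$ and $X_\rlim$ the
principle of Escard\'o and Knapp \emph{holds}. We know of no earlier models
separating $K$ from $E$ or $E$ from $P$, and of no counterpart of
Proposition~\ref{prop:noinit}.

The use of connected spaces to refute choice is classical; see Fourman and
Hyland~\cite{FH}. Lubarsky~\cite{Lub} used topological models to show that
another quotient, the Cauchy reals, need not be closed under limits. A spiral
winding onto a circle is a textbook continuum, and the space $\hat X$ is an
instance of Artin gluing.

\section{Conclusions}\label{sec:concl}

Given the traces, sequencing and iteration need no choice. After the quotient
by delay, closure under sequencing, under iteration and under limits are three
successively stronger requirements. Each of the corresponding completions can
add new elements, independently of the other two. In particular, the weak
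choice principle that makes the quotient a monad does not suffice to interpret
while-loops in it.

Our examples establish unprovability. Each failure is concentrated at one
point, so they do not validate the negations of the failed statements. We have
also not described the initial Elgot monad in general.
Proposition~\ref{prop:noinit} shows that any such description has to go beyond
partial elements.

\end{document}
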